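\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sg}{\mathrm{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Configurations in arbitrary sparse product sets]{Multidimensional configurations in arbitrary sparse product sets with shifted prime steps}
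\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a set of positive integers with at least $N/(\log N)^C$ elements up to $N$, for all large $N$. We prove that every subset of $B^d$ of positive relative density contains a $d$-dimensional cube whose side is a prime minus $1$ (or plus $1$). This was known when $B$ is the set of primes, by arguments that rely on their pseudorandomness. Here nothing is assumed about $B$ except its size. If the side is unrestricted, density $\exp(-c\sqrt{\log N})$ is enough. At density $\exp(-(\log N)^c)$, one side of the cube can be replaced by an arithmetic progression of any length.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{History and statement of the results}

A \emph{copy with step $r$} of a configuration $\{h_1,\dots,h_k\}\subset\Z^d$ is a set $\{a+rh_1,\dots,a+rh_k\}$ with $a\in\Z^d$. Extending Szemer\'edi's theorem \cite{Sz}, Furstenberg and Katznelson \cite{FK78} showed that a subset of $\Z^d$ of positive upper density contains a copy of every configuration with positive step. By work of Frantzikinakis, Host and Kra \cite{FHK}, the step can be chosen in $\calP-1$, or in $\calP+1$, where $\calP$ is the set of primes.

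These theorems have counterparts for relatively dense subsets of $\calP^d$. The case $d=1$ is the Green--Tao theorem \cite{GT08}. Higher dimensions were treated by Cook--Magyar--Titichetrakun \cite{CMT}, Tao--Ziegler \cite{TZ} and Fox--Zhao \cite{FZ}. Le and L\^e \cite{LL} obtained shifted prime steps, and Lott--Magyar--Petridis--Pintz \cite{LMPP} obtained polynomial configurations in general position. Each of these proofs uses correlation estimates, either for the primes or for a sieve weight that majorizes them.

It is natural to ask whether the size of $\calP$ alone accounts for such results. In one dimension, with unrestricted step, it does. Kelley and Meka \cite{KM} proved that density $\exp(-(\log N)^c)$ forces a three-term progression, and a recent preprint of OpenAI \cite{OAI} extends this to every length. In higher dimensions much less is known. Jaber, Liu, Lovett, Ostuni and Sawhney \cite{JLLOS} proved a bound of the same shape for the planar corner $\{(0,0),(1,0),(0,1)\}$. For the square $\{0,1\}^2$, which is the subject of a conjecture of Graham \cite{Gra}, and for corners in three or more dimensions, we know of no bound that reaches the density of the primes. For shifted prime steps, Green \cite{Gre} has a power saving for two-point configurations. For three-term progressions, Krause, Mousavi, Tao and Ter\"av\"ainen \cite{KMTT} reach density $\exp(-(\log\log N)^c)$, which is larger than that of the primes.

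Call a configuration \emph{two-valued} if its projection to each coordinate axis has at most two elements. The cube $\{0,1\}^d$ and the corner $\{0,e_1,\dots,e_d\}$ are examples. We show that for these configurations, in every dimension, the primes may be replaced by \emph{any} sets that are not too small. We write $[N]=\{1,\dots,N\}$.

\begin{theorem}\label{thm:prime}
Let $\{h_1,\dots,h_k\}\subset\Z^d$ be two-valued and let $\delta>0$. There is a constant $C$ with the following property. Let $\ell\ge2$ and $N\ge\exp(\ell^C)$, and let $B_1,\dots,B_d\subseteq[N]$ each have at least $e^{-\ell}N$ elements. If $A\subseteq B_1\times\dots\times B_d$ and $|A|\ge\delta|B_1|\cdots|B_d|$, then there are $a\in\Z^d$ and a prime $p\le\exp(\ell^C)$ such that
\[
a+(p-1)h_1,\ \dots,\ a+(p-1)h_k\in A.
\]
This remains true with $p+1$ in place of $p-1$.
\end{theorem}

In particular, let $B\subseteq\N$ satisfy $|B\cap[N]|\ge N\exp(-(\log N)^{o(1)})$. Then every subset of $B^d$ of positive relative upper density contains a cube of side $p-1$. Thus for two-valued configurations the theorem of \cite{LL} holds with $\calP$ replaced by any such $B$. For example, $B$ may be an arbitrary set of primes of relative density $(\log N)^{-100}$.

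When the step is unrestricted we obtain the exponent $1/2$, by a short argument.

\begin{theorem}\label{thm:half}
For $d\ge1$ and $\delta>0$ there is $c>0$ such that the following holds for large $N$. If $B_1,\dots,B_d\subseteq[N]$ each have at least $N\exp(-c\sqrt{\log N})$ elements, then every subset of $B_1\times\dots\times B_d$ of relative density at least $\delta$ contains a copy of $\{0,1\}^d$ with positive step.
\end{theorem}

The hypothesis cannot be weakened to $|B_i|\ge N^{1-o(1)}$; see Section \ref{sec:example}. We can also allow one coordinate to take any number of values.

\begin{theorem}\label{thm:long}
For $d\ge1$, $k\ge3$ and $\delta>0$ there is a constant $C$ with the following property. Let $\ell\ge2$ and $N\ge\exp(\ell^C)$, and let $B_0,\dots,B_d\subseteq[N]$ each have at least $e^{-\ell}N$ elements. Then every subset of $B_0\times\dots\times B_d$ of relative density at least $\delta$ contains a copy of $\{0,1,\dots,k-1\}\times\{0,1\}^d$ with positive step.
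\end{theorem}

For $k\ge4$, Theorem \ref{thm:long} uses the main result of the preprint \cite{OAI}. Nothing else in this paper depends on it.

We expect the analogous statements to hold for all configurations, but we do not prove this. Our method does not reach configurations in which two different coordinates each take three or more values (see Remark \ref{rem:limit}). So our results do not contain those of \cite{CMT,TZ,FZ,LL}.

\subsection{Idea of the proof}

Following Varnavides \cite{Var}, Fox and Zhao \cite{FZ} choose a random grid inside $\calP^d$ and apply a dense theorem on it. For this, every point of the grid must be nearly uniformly distributed in $\calP^d$, and that is where correlation estimates enter.

We take as our grid a product of Hilbert cubes $x_i+\{\sum_{t\in I}r_t: I\subseteq[m]\}\subseteq B_i$, and we use the density Hales--Jewett theorem as the dense theorem. Hilbert cubes are plentiful in any set, by the Cauchy--Schwarz inequality. However, for general $B_i$ the points of such a grid may be concentrated on a very small part of $B_1\times\dots\times B_d$, and $A$ may avoid that part.

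To overcome this we use $n$ Hilbert cubes in each $B_i$, all with the same generators $r_t$. Requiring all of them to lie in the sets $B_i$ costs a factor $\exp(-O(n\ell))$ in probability. On the other hand, once some atypical $n$-tuples have been discarded, a product of $n$-tuples misjudges the density of $A$ with probability only $\exp(-cn^2)$. When $n$ is much larger than $\ell$, the second estimate wins. The argument is related to dependent random choice \cite{FS}. It reduces all three theorems to recurrence statements for a single transformation.

For Theorem \ref{thm:prime}, every sum $\sum_{t\in I}r_t$ must be a shifted prime. The comparison method of \cite{FHK,LL} lets us replace the primes by the integers without small prime factors. The usual $W$-trick would then lose an exponential, since we can only afford to remove the primes up to $\ell^{O(1)}$. We handle the remaining primes by extrapolation. The sieved count is the value at $\tau=-1$ of a function that is close to a polynomial of low degree and is bounded on a long interval of positive $\tau$. Markov's inequality shows that this function is nearly constant on $[-1,0]$. This use of polynomials is in the spirit of Linial and Nisan \cite{LN}. For Theorem \ref{thm:long} we use the method of Kelley and Meka \cite{KM}, in the form given by Bloom and Sisask \cite{BS}.

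Section \ref{sec:prelim} collects the results we quote. In Section \ref{sec:main} we deduce the theorems from three propositions, which are proved in Sections \ref{sec:sample}, \ref{sec:primes} and \ref{sec:bohr}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\E$ for the average over a finite set, and we use $O(\cdot)$ and $\ll$ in the usual way. A \emph{system} $(X,\mu,T)$ is a probability space with an invertible measure preserving transformation. For $\br=(r_1,\dots,r_m)$, $I\subseteq[m]$ and a measurable $E\subseteq X$, put
\[
r_I=\sum_{t\in I}r_t,\qquad E^{\br}=\bigcap_{I\subseteq[m]}T^{-r_I}E .
\]
A function on $\Z$ or $\Z/M\Z$ is \emph{positive definite} if it is the Fourier transform of a finite nonnegative measure. Such functions are closed under products and are largest in absolute value at $0$. The function $r\mapsto\mu(E\cap T^{-r}E)$ is positive definite, and its measure gives mass at least $\mu(E)^2$ to the trivial character.

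\subsection{Two density theorems}
A \emph{combinatorial line} in $V^m$ consists of the $|V|$ words obtained by fixing the letters outside a nonempty set $I\subseteq[m]$ and putting one common letter in all the positions of $I$.

\begin{theorem}[Density Hales--Jewett theorem \cite{FK91}]\label{thm:dhj}
For every finite set $V$ and $\delta>0$ there is $m$ such that every subset of $V^m$ of density at least $\delta$ contains a combinatorial line.
\end{theorem}

\begin{theorem}[\cite{KM} for $k=3$, \cite{OAI} for $k\ge4$]\label{thm:sz}
For $k\ge3$ there is $C_k$ such that, if $\lambda\ge2$ and $K\ge\exp(\lambda^{C_k})$, then every subset of $[K]$ of density at least $e^{-\lambda}$ contains a nontrivial $k$-term arithmetic progression.
\end{theorem}

\subsection{Uniformity of the primes}\label{sec:siegel}
Let $\Lambda$ be the von Mangoldt function and let $Y$ be large. Put $Q=\exp((\log Y)^{1/10})$ and
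\[
\Lambda_Q(n)=\prod_{p<Q}\frac{p}{p-1}1_{p\nmid n}.
\]
Suppose that a primitive real character $\chi$ of conductor $q_\Sg<Q$ has a real zero $\beta>1-c_0/\log Q$, where $c_0$ is a small absolute constant. There is at most one such \emph{Siegel zero}, and $1-\beta\gg 1/q_\Sg$ by \cite[Chapter 14]{Dav}. In this case put $\Lambda_\Sg(n)=\Lambda_Q(n)(1-\chi(n)n^{\beta-1})$. If there is no Siegel zero, put $\Lambda_\Sg=\Lambda_Q$. This is the model of Tao and Ter\"av\"ainen \cite{TT}. The functions $\Lambda,\Lambda_Q,\Lambda_\Sg$ are $O(\log Y)$ on $[Y]$.

\begin{theorem}\label{thm:unif}
For each $u\ge2$ there is $c>0$ such that the normalized Gowers norms satisfy
\[
\|\Lambda-\Lambda_\Sg\|_{U^u[Y]}\ll_u\exp(-(\log Y)^c),\qquad \|\Lambda_\Sg-\Lambda_Q\|_{U^u[Y]}\ll_u q_\Sg^{-c}.
\]
\end{theorem}

The first estimate is due to Leng \cite{Leng}; see also \cite[Proposition 4.6]{MTW}. The second, which applies when there is a Siegel zero, is \cite[Theorem 2.5]{TT}.

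\subsection{Bohr sets}\label{sec:bohrprelim}
We follow \cite[Section 4]{SS}. Let $G=\Z/M\Z$ with $M$ prime, and let $\Gamma$ be a set of $D$ characters. The Bohr set of \emph{rank} $D$ and \emph{radius} $\rho\le2$ is
\[
U=\{x\in G:|\gamma(x)-1|\le\rho\text{ for all }\gamma\in\Gamma\}.
\]
It has at least $(\rho/2\pi)^DM$ elements. Its dilate $U(t)$ has the same characters and radius $t\rho$. We call $U$ \emph{regular} if $\big||U(1+t)|-|U|\big|\le12D|t||U|$ whenever $|t|\le1/(12D)$. For every $U$, some $U(t)$ with $1/2\le t\le1$ is regular. For $j\ne0$ in $G$, the set $j\cdot U$ is a Bohr set of the same rank and radius, and it is regular if $U$ is.

\begin{theorem}[Schoen--Sisask {\cite[Theorem 5.4]{SS}}]\label{thm:ss}
Let $0<\eps<1$, let $U$ be regular of rank $D$ and radius $\rho$, and let $A_1,A_2,L\subseteq G$ be nonempty. Suppose that $|A_2+U|\le K|A_2|$ and $\xi=|A_1|/|L|\le1$. Then there is a regular Bohr set $U'\subseteq U$ of rank at most $D+D'$ and radius at least $\rho\eps\xi^{1/2}/(D^2D')$, where
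\[
D'\ll\eps^{-2}\log^2(2/\eps\xi)\log(2/\xi)\log(2K),
\]
such that for every $h\in U'$,
\[
\big|\E_{x_1\in A_1,x_2\in A_2}\big(1_L(x_1-x_2+h)-1_L(x_1-x_2)\big)\big|\le\eps .
\]
\end{theorem}

\subsection{Other tools}
The \emph{box norm} of $\Psi:Y_1\times\dots\times Y_s\to\C$, for $s\ge2$, is defined by
\[
\|\Psi\|_\square^{2^s}=\E_{y_j^0,y_j^1\in Y_j}\prod_{\epsilon\in\{0,1\}^s}\mathcal C^{|\epsilon|}\Psi(y_1^{\epsilon_1},\dots,y_s^{\epsilon_s}),
\]
where $\mathcal C$ is complex conjugation. We call the $2^s$ points in this product the \emph{vertices}. By H\"older's inequality, the box norm is at most the $L^{2^s}$ norm.

\begin{lemma}[{\cite[Appendix B]{GT10}}]\label{lem:box}
If $|b_j|\le1$ and $b_j$ does not depend on the $j$-th variable, then $|\E\,\Psi b_1\cdots b_s|\le\|\Psi\|_\square$.
\end{lemma}

\begin{lemma}[Generalized von Neumann inequality, {\cite[Theorem 2.3]{GW}}]\label{lem:gvn}
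Let $M$ be prime, and let $L_1,\dots,L_u$ be $u\ge3$ pairwise linearly independent linear forms over $\Z/M\Z$. If $|f_i|\le1$ for all $i$, then $|\E_x\prod_if_i(L_i(x))|\le\min_i\|f_i\|_{U^{u-1}(\Z/M\Z)}$.
\end{lemma}

\begin{lemma}[Markov]\label{lem:markov}
A real polynomial $P$ of degree at most $n$ satisfies $\max_I|P'|\le 2n^2|I|^{-1}\max_I|P|$ on every compact interval $I$.
\end{lemma}

\section{Proof of the theorems}\label{sec:main}

\subsection{Three propositions}
Let $G=\Z/M\Z$ with $M$ prime. Given $d,k\ge1$ and positive integers $g_1,\dots,g_d$, put
\[
V=\{0,\dots,k-1\}\times\{0,g_1\}\times\dots\times\{0,g_d\}.
\]
For $n\ge1$, let $X=(G^n)^d$ with the uniform measure $\mu$. Let $T:X\to X$ add $g_i$ to all $n$ entries of the $i$-th block, for every $i$. The first proposition reduces our problem to recurrence in this system.

\begin{proposition}\label{prop:transfer}
For $d,k\ge1$ and $\delta>0$ there are $m\ge1$ and $c>0$ such that the following holds for all $n\ge1/c$. Let $B_0,\dots,B_d\subseteq G$ be nonempty, and let $A\subseteq B_0\times\dots\times B_d$ have relative density at least $\delta$. Then there are sets $Z\subseteq B_0$ and $S\subseteq X$ with
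\[
|Z|\ge\tfrac{\delta}{2}|B_0|,\qquad |S|\ge2^{-d}|B_1|^n\cdots|B_d|^n,
\]
that have the following property. Suppose that $\br\in G^m$ satisfies
\begin{enumerate}
\item[(i)] $\mu(S^{\br})\ge e^{-cn^2}$;
\item[(ii)] at least $e^{-cn}M$ elements $z\in G$ have $z+j\cdot\br\in Z$ for all $j\in\{0,\dots,k-1\}^m$.
\end{enumerate}
Then $a+r_IV\subseteq A$ for some $a\in G^{1+d}$ and some nonempty $I\subseteq[m]$.
\end{proposition}

The other two propositions supply suitable vectors $\br$.

\begin{proposition}\label{prop:primes}
For every $m\ge1$ there is $C$ such that the following holds for all sufficiently large $\ell$. Let $(X,\mu,T)$ be any system, let $\mu(E)\ge e^{-\ell}$, and let $\varsigma\in\{1,-1\}$. Then there are positive integers $r_1,\dots,r_m\le\exp(\ell^C)$ such that $r_I+\varsigma$ is prime for every nonempty $I\subseteq[m]$, and
\[
\mu(E^{\br})\ge\exp(-2^{m+1}\ell).
\]
\end{proposition}

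\begin{proposition}\label{prop:bohr}
There is an absolute constant $C$ such that the following holds for all sufficiently large $\ell$. Let $M\ge\exp(\ell^C)$ be prime, let $(X,\mu,T)$ be a system with $T^M=\mathrm{id}$, and let $\mu(E)\ge e^{-\ell}$. Then there are at least $\sqrt M$ elements $r\in\Z/M\Z$ such that
\[
\mu(E\cap T^{-jr}E)\ge\tfrac12\mu(E)^2\quad\text{for all }1\le j\le e^\ell .
\]
\end{proposition}

We now assume these propositions and prove the theorems. We take a prime $M$ with $2N<M\le4N$ and view $[N]$ as a subset of $G$. Two elements of $[N]$ that differ by $r$ in $G$ differ, as integers, by the representative of $r$ in $(-M/2,M/2)$.

In Theorems \ref{thm:prime} and \ref{thm:long} we may assume that $\ell$ is as large as we wish, by replacing $\ell$ with a fixed power of itself. If $|B_i|\ge e^{-\ell}N$ for $1\le i\le d$ and $\ell\ge3$, then
\begin{equation}\label{eq:S}
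\mu(S)\ge2^{-d}(e^{-\ell}/4)^{dn}\ge e^{-2dn\ell}.
\end{equation}
In Theorems \ref{thm:prime} and \ref{thm:half} there is no set $B_0$. There we apply Proposition \ref{prop:transfer} to $[N]\times A$, with $B_0=[N]$ and $k=1$. Condition (ii) then holds for every $\br$ once $n$ is large.

\subsection{Proof of Theorem \ref{thm:prime}}
A two-valued configuration lies in a translate of some $\{0,g_1\}\times\dots\times\{0,g_d\}$. Take $n=\lceil\ell^2\rceil$. By \eqref{eq:S}, we can apply Proposition \ref{prop:primes} to $S$ with $2dn\ell$ in place of $\ell$. It gives positive integers $r_t\le\exp(\ell^{O(1)})$ such that $r_I+\varsigma$ is prime for all nonempty $I$, and
\[
\mu(S^{\br})\ge\exp(-2^{m+2}dn\ell)\ge e^{-cn^2}.
\]
So $A$ contains a copy of the configuration modulo $M$, with step $r_I$ for some nonempty $I$. If $C$ is large, then $r_I+\varsigma\le\exp(\ell^C)$ and $g_ir_I<N$ for all $i$. Hence this is a copy in $\Z^d$. \qed

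\subsection{Proof of Theorem \ref{thm:half}}
Take all $g_i=1$, and let $m,c$ be as in Proposition \ref{prop:transfer}. Put $\ell=c_1\sqrt{\log N}$ and $n=\lceil2^{m+2}d\ell/c\rceil$. Here $c_1>0$, the constant of the theorem, is so small that $2^{m+1}e^{2cn^2}\le N$ for large $N$.

Let $E_0=S$. We choose $r_1,\dots,r_m$ in turn, and put $E_t=E_{t-1}\cap T^{-r_t}E_{t-1}$. We want
\begin{equation}\label{eq:step}
\mu(E_t)\ge\tfrac12\mu(E_{t-1})^2,\qquad r_t\notin\{-r_I:I\subseteq[t-1]\}.
\end{equation}
If this holds up to stage $t$, then \eqref{eq:S} gives
\begin{equation}\label{eq:Et}
\mu(E_t)\ge(\mu(S)/2)^{2^t}\ge\exp(-2^{m+2}dn\ell)\ge e^{-cn^2}.
\end{equation}
The average of $\mu(E_{t-1}\cap T^{-r}E_{t-1})$ over $r\in G$ is at least $\mu(E_{t-1})^2$. The forbidden values of $r$ contribute at most $2^m/M\le\mu(E_{t-1})^2/2$ to it. So $r_t$ can be chosen.

Since $E_m=S^{\br}$, condition (i) holds. We get a cube modulo $M$ with step $r_I\ne0$, and hence a cube in $\Z^d$ with nonzero step. By the symmetry of the cube, the step may be taken positive. \qed

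\subsection{Proof of Theorem \ref{thm:long}}
Take all $g_i=1$. Put $\lambda_0=2\ell$, and for $1\le t\le m$ define
\[
K_t=\big\lceil\exp((2\lambda_{t-1})^{C_k})\big\rceil,\qquad \lambda_t=2\lambda_{t-1}+2\log K_t .
\]
Then $\lambda_m\le\ell^{O(1)}$. Let $n=\lceil\ell\lambda_m\rceil$, $E_0=S$ and $Z_0=Z$. We choose $r_1,\dots,r_m$ so that \eqref{eq:step} holds, and so that
\[
Z_t=\{z\in G: z+ir_t\in Z_{t-1}\text{ for }0\le i<k\}
\]
has density at least $e^{-\lambda_t}$ in $G$. The density bound is true for $t=0$. As $\ell$ is large, \eqref{eq:Et} again follows from \eqref{eq:step}.

Suppose that $r_1,\dots,r_{t-1}$ have been chosen. Apply Proposition \ref{prop:bohr} to $E_{t-1}$, with $2^{m+2}dn\ell$ in place of $\ell$. If $C$ is large, then $2^mK_t<\sqrt M$. So there is $r\in G$ such that every choice $r_t=jr$ with $j\in[K_t]$ satisfies \eqref{eq:step}.

Let $\beta$ be the density of $Z_{t-1}$. For a proportion at least $\beta/2$ of $z\in G$, the set $\{i\in[K_t]:z+ir\in Z_{t-1}\}$ has density at least $\beta/2\ge e^{-2\lambda_{t-1}}$. By Theorem \ref{thm:sz}, it then contains a $k$-term progression. We apply the pigeonhole principle to the first term and the difference $j$ of this progression. This gives $j\in[K_t]$ such that, with $r_t=jr$, the set $Z_t$ has density at least $\beta/(2K_t^2)\ge e^{-\lambda_t}$.

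After $m$ stages, (i) holds by \eqref{eq:Et}, and (ii) holds because $\lambda_m\le cn$. We get a copy of $V$ modulo $M$ with step $r_I\ne0$. As before, it is a copy in $\Z^{1+d}$, and by symmetry its step may be taken positive. \qed

\begin{remark}\label{rem:limit}
With a second long side, condition (i) would ask for a step $r$ such that $S$ contains a proportion $e^{-cn^2}$ of the long progressions with that step. This cannot be deduced from \eqref{eq:S}. Ruzsa's example in the appendix to \cite{BHK} has density $\alpha$, and for each nonzero step it contains a proportion at most $\exp(-c\log^2(1/\alpha))$ of the five-term progressions.
\end{remark}

\subsection{An example}\label{sec:example}
The following variant of Behrend's construction \cite{Beh} shows that some lower bound on the sets $B_i$ is needed, even for the planar corner.

\begin{proposition}
For arbitrarily large $N$ there are $B_1,B_2\subseteq[N]$, each of size at least $N\exp(-O(\log N/\log\log N))$, and a set $A\subseteq B_1\times B_2$ of relative density at least $1/2$ that contains no corner with nonzero step.
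\end{proposition}

\begin{proof}
Let $n$ be large, $b=\lfloor n^{1/4}/2\rfloor$ and $N=(2b)^n$. Embed $W=\{0,\dots,b-1\}^n$ in $[N]$ by $x\mapsto1+\sum_ix_i(2b)^{i-1}$. There are no carries, so an equation $x'-x=y'-y$ between images also holds in $\Z^n$.

For $x,y$ uniform in $W$, the quantity $|x-y|^2$ has variance at most $nb^4\le n^2/16$. So it is at distance less than $n/2$ from its mean on a set $A^*\subseteq W^2$ of density at least $3/4$.

At most $e^n(\sum_{i\in\Z}e^{-i^2})^n\le5^n$ vectors $v\in\Z^n$ have $|v|^2\le n$. So we can color $W$ greedily with $5^n$ colors in such a way that distinct points of the same color have squared distance more than $n$. Color classes of size less than $b^n/(16\cdot5^n)$ cover at most $1/16$ of $W$. Hence there are classes $B_1,B_2$, each of size at least $N/(16\cdot10^n)$, such that $A=A^*\cap(B_1\times B_2)$ has relative density at least $1/2$. Note that $n\ll\log N/\log\log N$.

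Suppose that $(x,y),(x+v,y),(x,y+v)\in A$, and put $u=x-y$. Then
\[
2|v|^2=|u+v|^2+|u-v|^2-2|u|^2<2n.
\]
Since $x$ and $x+v$ have the same color, $v=0$.
\end{proof}

\section{Proof of Proposition \ref{prop:transfer}}\label{sec:sample}

\subsection{A toy example}
View $A\subseteq B_1\times B_2$ as a bipartite graph, and suppose that every $y\in B_2$ has at least $\delta|B_1|$ neighbors. Given $\bx\in B_1^n$, call $y$ exceptional if it is adjacent to fewer than $\delta n/2$ entries of $\bx$. For at least half of all $\bx$, the exceptional $y$ have density at most $e^{-cn}$. Let $S_1$ be the set of these $\bx$.

Fix $\bx\in S_1$ and choose $\by\in B_2^n$ at random. The probability that half of the entries of $\by$ are exceptional is at most $2^ne^{-cn^2/2}$. Outside this event, $A$ has density at least $\delta/4$ between the entries of $\bx$ and those of $\by$.

Without the restriction to $S_1$, the probability of failure could be as large as $e^{-O(n)}$. It also matters that the restriction involves $\bx$ alone, because $\bx$ and $\by$ will be shifted by different amounts.

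\subsection{The general case}
Let $f:B_0\times\dots\times B_d\to[0,1]$. For $z\in B_0$ and $\bx=(\bx_1,\dots,\bx_d)$ with $\bx_i=(x_{i,1},\dots,x_{i,n})\in B_i^n$, put
\[
f(z,\bx)=\E_{a\in[n]^d}f(z,x_{1,a_1},\dots,x_{d,a_d}),\qquad \bar f(z)=\E_{y\in B_1\times\dots\times B_d}f(z,y).
\]

\begin{lemma}\label{lem:sample}
For $0<\eps<1$ there is $c'=c'(d,\eps)>0$ such that the following holds for $n\ge1/c'$. There are sets $S_i\subseteq B_i^n$ of density at least $1/2$, and for each $\bx\in S=S_1\times\dots\times S_d$ a set $Z(\bx)\subseteq B_0$ of density at most $e^{-c'n}$, such that
\[
\mathcal B=\{(z,\bx):\bx\in S,\ z\notin Z(\bx),\ |f(z,\bx)-\bar f(z)|>2d\eps\}
\]
has density at most $e^{-c'n^2}$ in $B_0\times B_1^n\times\dots\times B_d^n$.
\end{lemma}

\begin{proof}
Let $f_i(z,y_{i+1},\dots,y_d)$ be the average of $f$ over $y_1,\dots,y_i$. Thus $f_0=f$ and $f_d=\bar f$. For $\bx_i\in B_i^n$, let $H_i(\bx_i)$ be the set of $(z,y_{i+1},\dots,y_d)$ such that
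\[
\big|\E_{a\in[n]}f_{i-1}(z,x_{i,a},y_{i+1},\dots,y_d)-f_i(z,y_{i+1},\dots,y_d)\big|>\eps .
\]
By Hoeffding's inequality, the density of $H_i(\bx_i)$ has mean at most $2e^{-2\eps^2n}$. Let $S_i$ be the set of $\bx_i$ for which this density is at most $4e^{-2\eps^2n}$. Then $S_i$ has density at least $1/2$.

For $\bx_i\in S_i$, let $Z_i(\bx_i)$ be the set of $z$ for which the slice of $H_i(\bx_i)$ above $z$ has density more than $e^{-\eps^2n}$. Put $Z(\bx)=\bigcup_iZ_i(\bx_i)$. This set has density at most $4de^{-\eps^2n}$.

Let $\theta_i(z,\bx)$ be the proportion of $(a_{i+1},\dots,a_d)\in[n]^{d-i}$ for which
\begin{equation}\label{eq:inH}
(z,x_{i+1,a_{i+1}},\dots,x_{d,a_d})\in H_i(\bx_i).
\end{equation}
Replacing the $d$ sample averages by full averages one at a time gives
\[
|f(z,\bx)-\bar f(z)|\le\sum_{i=1}^d\big(\eps+\theta_i(z,\bx)\big).
\]
So every point of $\mathcal B$ has $\theta_i>\eps$ for some $i$. We have $\theta_d=0$ whenever $z\notin Z_d(\bx_d)$, because in that case the slice is a subset of a single point and has density less than $1$.

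Now fix $i<d$, $\bx_i\in S_i$ and $z\notin Z_i(\bx_i)$. Choose $\bx_{i+1},\dots,\bx_d$ independently and uniformly. A given index tuple agrees in some position with at most $dn^{d-i-1}$ tuples. So if $\theta_i>\eps$, we can greedily select $u=\lceil\eps n/d\rceil$ tuples that satisfy \eqref{eq:inH} and pairwise differ in every position. For a fixed selection, the $u$ events \eqref{eq:inH} are independent, and each has probability at most $e^{-\eps^2n}$. Hence, for large $n$, the probability that $\theta_i>\eps$ is at most
\[
n^{du}e^{-\eps^2nu}\le\exp(-\eps^3n^2/2d).
\]
Summing over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Apply Lemma \ref{lem:sample} with $f=1_A$ and $\eps=\delta/8d$. Let $Z=\{z\in B_0:\bar f(z)\ge\delta/2\}$, so that $|Z|\ge\delta|B_0|/2$. Put $c=c'/10$, and let $m$ be given by Theorem \ref{thm:dhj} for the alphabet $V$ and the density $\delta/8$.

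Let $\br$ satisfy (i) and (ii). Choose $\bx$ uniformly from $S^{\br}$. Independently, choose $z$ uniformly from the set in (ii). Given a word $v=(v_1,\dots,v_m)\in V^m$, write
\[
\sum_{t=1}^mr_tv_t=(b_0,b_1,\dots,b_d).
\]
Let $z^v=z+b_0$, and let $\bx^v$ be obtained from $\bx$ by adding $b_i$ to all entries of $\bx_i$, for each $i$. Then $z^v\in Z$. Each $b_i$ with $i\ge1$ has the form $g_ir_I$, where $I$ depends on $i$. Since $S$ is a product set, it follows that $\bx^v\in S$.

Thus $z^v$ and $\bx^v$ are independent. The first is uniform on a subset of $B_0$ of density at least $e^{-cn}$. The second is uniform on a subset of $B_1^n\times\dots\times B_d^n$ of density at least $e^{-cn^2}$. So the probability that $z^v\in Z(\bx^v)$ or $(z^v,\bx^v)\in\mathcal B$ is at most
\[
e^{cn}e^{-c'n}+e^{cn+cn^2}e^{-c'n^2}\le\tfrac12 .
\]
Outside this event, $f(z^v,\bx^v)\ge\delta/2-\delta/4$. Hence $f(z^v,\bx^v)$ has expectation at least $\delta/8$, for every $v$.

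We average over $v$, and then fix $z$, $\bx$ and an index $a\in[n]^d$. This gives a point $y\in G^{1+d}$ such that
\[
\Big\{v\in V^m: y+\sum_tr_tv_t\in A\Big\}
\]
has density at least $\delta/8$. This set contains a combinatorial line. The image of the line is a translate of $r_IV$, where $I$ is its set of variable positions.
\end{proof}

\section{Proof of Proposition \ref{prop:primes}}\label{sec:primes}

In this section constants may depend on $m$, and $o(1)$ refers to $\ell\to\infty$. Write $\sigma(\br)=\mu(E^{\br})$, and set
\[
s=2^m,\quad \kappa=2^s,\quad K=e^{s\ell},\quad R=\ell^3,\quad J=\lceil R^{\kappa+1}\rceil,\quad w=K^{2\kappa},\quad D=w^{J+1}.
\]
Fix $C_1\ge2$ such that $D^{2s\ell}\prod_{p\le J}p\le\exp(\ell^{C_1})$. Let $L=\lfloor\exp(\ell^C)\rfloor$, where $C$ is sufficiently large in terms of $C_1$. We use the notation of Section \ref{sec:siegel} with $Y=(m+1)L$.

Say that we are in the \emph{exceptional case} if there is a Siegel zero with $q_\Sg\le\exp(\ell^{C_1+1})$. Let $q_0$ be the product of the primes up to $J$, multiplied by $q_\Sg$ in the exceptional case.

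\subsection{Choice of the modulus}
For $q\ge1$, let $\nu_q$ be the probability measure on $q\Z$ proportional to $\max(1-|r|/L,0)$. The normalizing sum is $L/q+O(1)$, and $\nu_q$ is a positive definite function on $\Z$. Put
\[
\Phi(q)=\int\sigma\,d\nu_q^{\otimes m}.
\]
As a function of a single variable $r_t$, we have $\sigma(\br)=\mu(E'\cap T^{-r_t}E')$, where $E'$ depends on the other variables. So $\sigma$ is even and positive definite in each variable, and $\int\sigma\,d\nu_q(r_t)\ge\mu(E')^2$. Applying this $m$ times, with Jensen's inequality, we get
\[
K^{-1}\le\mu(E)^s\le\Phi(q)\le1 .
\]

Start from $q=q_0$. As long as some $d\le D$ has $\Phi(qd)>2\Phi(q)$, replace $q$ by $qd$. This stops after at most $2s\ell$ steps. From now on $q$ denotes the final modulus. We have $q\le\exp(2\ell^{C_1+1})$ in the exceptional case, and $q\le\exp(\ell^{C_1})$ otherwise.

The sum of a finitely supported positive definite function over a residue class is largest for the class of $0$. We apply this to $\sigma\nu_q$ in each variable in turn. For $d\le D$ and any $\ba\in\Z^m$, it gives
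\[
\int\sigma\,1_{\br\equiv\ba\ (qd)}\,d\nu_q^{\otimes m}\le\int\sigma\,1_{\br\equiv0\ (qd)}\,d\nu_q^{\otimes m}\le2d^{-m}\Phi(qd)\le4d^{-m}\Phi(q).
\]

Let $\nu_+$ be the restriction of $\nu_q^{\otimes m}$ to the vectors with positive entries. Vectors with a zero entry have total mass $O(q/L)$, and $\sigma$ is even in each variable. Hence
\begin{equation}\label{eq:Phiplus}
\Phi_+:=\int\sigma\,d\nu_+\ge\frac{\Phi(q)}{2s}\ge\frac1{2sK}.
\end{equation}
Let $F$ be the probability measure $\sigma\nu_+/\Phi_+$. We have shown that
\begin{equation}\label{eq:upper}
F(\br\equiv\ba\bmod qd)\le8s\,d^{-m}\qquad(d\le D).
\end{equation}

\subsection{Comparison with independent residues}
Let $\calS$ be the set of primes $p<Q$ that do not divide $q$. All of them exceed $J$. For $p\in\calS$, let $\calE_p$ be the set of $\br\in\Z^m$ such that $p\mid r_I+\varsigma$ for some nonempty $I$. It is a union of residue classes modulo $p$, of density $\gamma_p\le s/p$.

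Say that $\psi:\Z^m\to\C$ has \emph{weight at most $W$} if it is a linear combination of functions
\[
\prod_{p\in\calS}\big(1+(\zeta_p-1)1_{\calE_p}\big),\qquad |\zeta_p|\le1,
\]
with coefficients whose absolute values sum to at most $W$. Such a $\psi$ is a function on $\Omega=\prod_{p\in\calS}(\Z/p\Z)^m$. Let $\|\psi\|_*$ be the box norm of $(y_1,\dots,y_s)\mapsto\psi(y_1+\dots+y_s)$ on $\Omega^s$. This norm is multiplicative for functions that depend on disjoint sets of primes.

\begin{lemma}\label{lem:compare}
If $\psi$ has weight at most $\exp((\log L)^{1/4})$, then $\left|\int\psi\,dF\right|\ll K\|\psi\|_*+K^{-1}$.
\end{lemma}

\begin{proof}
Let $H=\lfloor L^{1/4}\rfloor$, and take $s$ variables $\bh_I\in[H]^m$ indexed by the subsets $I\subseteq[m]$. A shift by $q\sum_I\bh_I$ changes $\nu_+$ by $O(L^{-1/2})$ in total variation. By \eqref{eq:Phiplus},
\[
\Big|\int\psi\,dF\Big|\ll K\sup_{\bu\in\Z^m}\Big|\E_{(\bh_I)}(\sigma\psi)\Big(\bu+q\sum_I\bh_I\Big)\Big|+K^{-1}.
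\]
Write $h_{I,I'}$ for the sum of the entries of $\bh_I$ indexed by $I'$. Since $T$ preserves $\mu$,
\[
\sigma\Big(\bu+q\sum_I\bh_I\Big)=\int\prod_{I'\subseteq[m]}1_E\big(T^{u_{I'}+q\sum_I(h_{I,I'}-h_{I,I})}x\big)\,d\mu(x).
\]
The factor indexed by $I'$ does not depend on $\bh_{I'}$. By Lemma \ref{lem:box}, the average above is at most the box norm of $\psi(\bu+q\sum_I\bh_I)$.

We compare the $\kappa$-th power of this box norm with $\|\psi\|_*^\kappa$. Expand $\psi$ at each of the $\kappa$ vertices. We obtain averages of products $\prod_{p\in\calS}(1+a_p)$, with coefficients of total size at most $\exp(\kappa(\log L)^{1/4})$. Here $a_p$ depends only on the variables modulo $p$, and $|1+a_p|\le1$. Moreover $a_p$ vanishes unless some vertex lies in $\calE_p$, so the mean of $|a_p|$ modulo $p$ is $O(1/p)$.

Let $b=\lceil\sqrt{\log L}\rceil$. We have the identity
\[
\prod_{p}(1+a_p)=\sum_{j<b}\ \sum_{p_1<\dots<p_j}a_{p_1}\cdots a_{p_j}+\sum_{p_1<\dots<p_b}a_{p_1}\cdots a_{p_b}\prod_{p>p_b}(1+a_p).
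\]
The last sum is at most $\sum|a_{p_1}\cdots a_{p_b}|$ in absolute value. A product of at most $b$ of the functions $a_p$, or of the functions $|a_p|$, has period at most $Q^b$ in each variable. So its average over our box differs from its average over all residues by $O((2Q)^b/H)$. There are $O(Q^b)$ such products, and $Q^b=L^{o(1)}$. Over all residues, $\sum|a_{p_1}\cdots a_{p_b}|$ has mean at most $(O(\log\log L))^b/b!\le e^{-b}$.

Therefore the two averages of $\prod_p(1+a_p)$ differ by $O(e^{-b})$. Since $q$ is invertible modulo every $p\in\calS$, the averages over all residues add up to $\|\psi\|_*^\kappa$. So the box norm is at most $\|\psi\|_*+O(K^{-2})$.
\end{proof}

For $p\in\calS$ and complex $\tau$ with $|\tau|\le R$, we have $|\tau\gamma_p|\le1/2$. Put
\[
\psi_{p,\tau}=\frac{1+\tau1_{\calE_p}}{1+\tau\gamma_p}=1+\frac{\tau}{1+\tau\gamma_p}(1_{\calE_p}-\gamma_p).
\]
In the definition of $\|\cdot\|_*$, the values of $y_1+\dots+y_s$ at two distinct vertices are independent and uniform in $\Omega$. Also $1_{\calE_p}-\gamma_p$ has mean $0$, is bounded by $1$, and has $L^1$ norm $O(1/p)$. So the product of $\psi_{p,\tau}$ over any set of vertices, with any conjugations, has mean
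\begin{equation}\label{eq:local}
1+O\big((1+|\tau|)^\kappa p^{-2}\big).
\end{equation}

\subsection{The sieve}
\begin{lemma}\label{lem:sieve}
With $F$-probability at least $(\log L)^{-s}$, no prime $p<Q$ divides any of the numbers $r_I+\varsigma$ with $I\ne\emptyset$.
\end{lemma}

\begin{proof}
Primes dividing $q$ never divide these numbers. Let $\calS_1=\{p\in\calS:p\le w\}$ and $\calS_2=\calS\setminus\calS_1$. Put $\lambda=\sum_{p\in\calS_1}\gamma_p$, so that $\lambda\ll\log\ell$. Let $\omega(\br)$ be the number of $p\in\calS_1$ with $\br\in\calE_p$. For $|\tau|\le R$ define
\[
G(\tau)=\prod_{p\in\calS_1}(1+\tau\gamma_p),\qquad
\psi_\tau=\frac{(1+\tau)^\omega1_{\omega\le J}}{G(\tau)},\qquad
\phi(\tau)=\int\psi_\tau\,dF .
\]
The function $\phi$ is holomorphic near the disc $|\tau|\le R$, and $|G(\tau)|^{-1}\le e^{2R\lambda}$ on that disc. We want to estimate $\phi(-1)=F(\omega=0)/G(-1)$.

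\emph{Step 1: $|\phi(\tau)|\ll K$ for $|\tau|\le R$.}
Each function $1_{\omega=j}$ is an average of the functions $\zeta^{\omega-j}$ over roots of unity $\zeta$. So $\psi_\tau$ has weight at most $(J+1)(1+R)^Je^{2R\lambda}$, and Lemma \ref{lem:compare} applies if $C$ is large. Without the cutoff $1_{\omega\le J}$, the function $\psi_\tau$ would be $\prod_{p\in\calS_1}\psi_{p,\tau}$. By \eqref{eq:local}, the $\kappa$-th power of the norm of this product is at most $\exp(O(R^\kappa/J))\le2$. The part removed by the cutoff has $\kappa$-th moment on $\Omega$ at most
\[
e^{2\kappa R\lambda}\,\E_\Omega(1+R)^{\kappa\omega}2^{\omega-J}\le2^{-J}\exp\big(2\kappa R\lambda+2(1+R)^\kappa\lambda\big)\le1 .
\]
Hence $\|\psi_\tau\|_*\le3$, and the claim follows.

\emph{Step 2: $0\le\phi(\tau)\le8s$ for $0\le\tau\le R$, and $\phi(0)=1-o(1)$.}
Let $\mathcal U\subseteq\calS_1$ have at most $J+1$ elements. The product of its elements is at most $D$. By \eqref{eq:upper} and the Chinese remainder theorem,
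\[
F\Big(\bigcap_{p\in\mathcal U}\calE_p\Big)\le8s\prod_{p\in\mathcal U}\gamma_p .
\]
For $\tau\ge0$ we have
\[
(1+\tau)^\omega1_{\omega\le J}\le\sum_{|\mathcal U|\le J}\tau^{|\mathcal U|}\prod_{p\in\mathcal U}1_{\calE_p}.
\]
Integrating gives $\phi(\tau)\le8s$. Also $1-\phi(0)=F(\omega>J)\le8s\lambda^{J+1}/(J+1)!=o(1)$.

\emph{Step 3: $\phi(-1)=1+o(1)$.}
Let $P$ be the Taylor polynomial of $\phi$ at $0$ of degree $\lceil4s\ell\rceil$. It has real coefficients. By Step 1 and Cauchy's estimates, $|\phi-P|\ll K2^{-4s\ell}=o(1)$ for $|\tau|\le R/2$. Let $\mathcal M$ be the maximum of $|P|$ on $[-1,R/2]$. On this interval, Lemma \ref{lem:markov} gives
\[
|P'|\ll\ell^2\mathcal M/R=\mathcal M/\ell .
\]
With Step 2, this yields $\mathcal M\le8s+1+O(\mathcal M/\ell)$, and so $\mathcal M\ll1$. Therefore $P(-1)=P(0)+o(1)$, which proves the claim.

\emph{Step 4: the primes in $\calS_2$.}
Let $\psi'=\prod_{p\in\calS_2}\psi_{p,-1}$. By \eqref{eq:local}, the product of $\psi'$ over any set of vertices has mean $1+O(1/w)$. Expanding, we get $\|\psi'-1\|_*^\kappa\ll1/w$. Hence
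\[
\|\psi_{-1}(\psi'-1)\|_*=\|\psi_{-1}\|_*\|\psi'-1\|_*\ll K^{-2}.
\]
The function $\psi_{-1}(\psi'-1)$ has weight $(\log L)^{O(1)}$. By Lemma \ref{lem:compare} and Step 3, $\int\psi_{-1}\psi'\,dF=1+o(1)$. In other words, the probability in the lemma is
\[
(1+o(1))\prod_{p\in\calS}(1-\gamma_p)\gg(\log Q)^{-s}.
\]
Since $\log Q\ll(\log L)^{1/10}$, this is enough.
\end{proof}

\subsection{Passing to the primes}
For a function $g$ on $[Y]$, put
\[
\calA_\sigma(g)=\int\sigma(\br)\prod_{I\ne\emptyset}g(r_I+\varsigma)\,d\nu_+(\br).
\]
Define $\calA_1(g)$ in the same way, without the factor $\sigma$. We claim that if $g$ and $g'$ are $O(\log L)$, then
\begin{equation}\label{eq:vn}
|\calA_\sigma(g)-\calA_\sigma(g')|\ll q^m(\log L)^{O(1)}\|g-g'\|_{U^{2s}[Y]},
\end{equation}
and that the same bound holds for $\calA_1$.

To see this, write
\[
\sigma(\br)=\int\E_{y\in[L]}\prod_{I\subseteq[m]}1_E(T^{y+r_I}x)\,d\mu(x)
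\]
and fix $x$. Embed the sum over $y$ and $\br$ in $\Z/M'\Z$, where $M'$ is a prime of size a large constant times $Y$. The measure $\nu_+$ is $O((q/L)^m)$ times a product of cutoffs in the variables $r_t$. Each cutoff is an average of indicator functions of arithmetic progressions, so its Fourier coefficients have $\ell^1$ norm $O(\log L)$. Expand the cutoffs in Fourier series and absorb the characters into the functions of $r_t$. This does not change their Gowers norms. The $2s-1$ forms $y+r_I$ (for $I\subseteq[m]$) and $r_I$ (for $I\ne\emptyset$) are pairwise linearly independent. So \eqref{eq:vn} follows from Lemma \ref{lem:gvn}, on replacing $g$ by $g'$ one factor at a time. The bound for $\calA_1$ is the case $E=X$.

In the exceptional case, put $g=\Lambda_\Sg$ and $\rho=1-\chi(\varsigma)Y^{\beta-1}$. Then $\rho\gg1/q_\Sg$. Otherwise, put $g=\Lambda_Q$ and $\rho=1$. In both cases, for $2\le n\le Y$ with $n\equiv\varsigma\pmod q$, we have
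\begin{equation}\label{eq:rho}
\frac{\rho}{2\log Y}\Lambda_Q(n)\le g(n)\le2\rho\Lambda_Q(n).
\end{equation}
Indeed, in the exceptional case $q_\Sg\mid q$, so $\chi(n)=\chi(\varsigma)$. If $\chi(\varsigma)=-1$, then \eqref{eq:rho} is clear. If $\chi(\varsigma)=1$, it holds because $1-n^{\beta-1}$ is an increasing concave function of $\log n$ that vanishes at $n=1$.

We now use Theorem \ref{thm:unif}, \eqref{eq:vn} and our bounds for $q$. They show that replacing $g$ by $\Lambda$ changes $\calA_\sigma$ and $\calA_1$ by $O(\rho^{s-1}K^{-2})$, provided that $C$ is large. In the exceptional case only the first estimate of Theorem \ref{thm:unif} is needed. In the other case $q\le\exp(\ell^{C_1})$, while any Siegel zero has $q_\Sg>\exp(\ell^{C_1+1})$.

Let $\Lambda'$ be the restriction of $\Lambda$ to the primes. Replacing $\Lambda$ by $\Lambda'$ costs only $O(q^m(\log L)^sL^{-1/2})$. Note also that $\Lambda_Q\ge1$ on its support. So \eqref{eq:Phiplus}, \eqref{eq:rho} and Lemma \ref{lem:sieve} give
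\[
\calA_\sigma(\Lambda')\gg\rho^{s-1}K^{-1}(\log L)^{-2s},\qquad \calA_1(\Lambda')\ll\rho^{s-1}(\log L)^s .
\]
Hence there is $\br\in[L]^m$ such that $r_I+\varsigma$ is prime for all nonempty $I$, and $\sigma(\br)\gg K^{-1}(\log L)^{-3s}$. Since $\log L\le\ell^C$, we have $\sigma(\br)\ge K^{-2}$ for large $\ell$. This proves Proposition \ref{prop:primes}. \qed

\section{Proof of Proposition \ref{prop:bohr}}\label{sec:bohr}

Let $\sigma(r)=\mu(E\cap T^{-r}E)$, viewed as a function on $G=\Z/M\Z$. For a Bohr set $U$, let $\pi_U$ be the uniform probability measure on $U$, and put
\[
\theta(U)=\sum_r\sigma(r)\,(\pi_U*\pi_U)(r).
\]
By positive definiteness, $e^{-2\ell}\le\mu(E)^2\le\theta(U)\le1$.

Let $\eta=e^{-\ell^2}$. All Bohr sets below have rank at most $\ell^{14}$. So the regular ones satisfy $|U(1+4\eta)|\le(1+\sqrt\eta)|U|$. The next lemma follows the unbalancing and sifting steps of \cite{KM,BS}.

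\begin{lemma}\label{lem:increment}
Let $U$ and $U'\subseteq U(\eta)$ be regular Bohr sets. Suppose that $\sigma<\theta(U)/2$ on at least $e^{-2\ell}|U'|$ elements of $U'$. Then there is a regular Bohr set $U^*$ with $\theta(U^*)\ge1.02\,\theta(U)$. Its rank exceeds that of $U'$ by $O(\ell^{12})$, and its radius is at least $\exp(-O(\ell^3))$ times that of $U'$.
\end{lemma}

\begin{proof}
Write $\theta=\theta(U)$. Let $U_1,U_2,U_3$ be regular dilates of $U',U_1,U_2$ respectively, each by a factor in $[\eta/2,\eta]$. The measure
\[
\nu=\pi_{U_1}*\pi_{U_1}*\pi_{U_2}*\pi_{U_2}
\]
is positive definite and is supported in $U'(4\eta)\subseteq U(\eta)$. The function $\sigma_0=\sigma-\sigma*\pi_U*\pi_U$ is also positive definite. By the regularity of $U$,
\begin{equation}\label{eq:sigma0}
\sigma_0=\sigma-\theta+O(\sqrt\eta)\quad\text{on }U(\eta).
\end{equation}

Let $b$ be an even integer in $[3\ell,3\ell+2]$. By the hypothesis and \eqref{eq:sigma0}, $\E_{U'}\sigma_0^b\ge e^{-2\ell}(\theta/3)^b$. We have $\pi_{U'}\le2\pi_{U'(1+4\eta)}*\nu$ pointwise, and $\sigma_0^b*\nu$ is largest at $0$. Hence
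\[
\int\sigma_0^b\,d\nu\ge\tfrac12e^{-2\ell}(\theta/3)^b\ge(\theta/9)^b .
\]
All the moments $\int\sigma_0^j\,d\nu$ are nonnegative. So with $P=27b$,
\[
\int(\theta+\sigma_0)^P\,d\nu\ge\binom Pb9^{-b}\theta^P\ge3^b\theta^P .
\]
Since $3^{1/27}>1.041$, it follows from \eqref{eq:sigma0} that $\|\sigma\|_{L^P(\nu)}\ge1.04\,\theta$. The measure $\nu$ is an average of translates of $\pi_{U_1}*\pi_{U_2}$. So for some $t\in G$,
\[
\Sigma:=\E_{x_1\in t+U_1,\,x_2\in U_2}\,\sigma(x_1-x_2)^P\ge(1.04\,\theta)^P .
\]
Let $\calL=\{x\in t+U_1+U_2:\sigma(x)\ge1.03\,\theta\}$. As $\ell$ is large, the pairs with $x_1-x_2\notin\calL$ contribute at most $0.001\,\Sigma$.

Choose $y_1,\dots,y_P\in X$ independently according to $\mu$. Let $A_1$ and $A_2$ be the sets of $x$ in $t+U_1$ and in $U_2$, respectively, such that $T^xy_j\in E$ for all $j$. Let $\alpha_1,\alpha_2$ be their relative densities. Let $\varpi$ be the proportion of pairs in $A_1\times A_2$ with $x_1-x_2\notin\calL$. A given pair lies in $A_1\times A_2$ with probability $\sigma(x_1-x_2)^P$. So $\alpha_1\alpha_2(1-500\varpi)$ has expectation at least $\Sigma/2$. We can therefore fix the $y_j$ so that
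\[
\alpha_1\alpha_2\ge\Sigma/2\ge e^{-\ell^3},\qquad \varpi\le0.002 .
\]

In particular, $|\calL|\ge0.998|A_1|$. Adding at most $0.002|A_1|$ elements to $\calL$, we get a set $L$ with $|A_1|\le|L|\le2|U_1|$. Also $|A_2+U_3|\le2|U_2|$. Apply Theorem \ref{thm:ss} to $A_1,A_2,L$ and $U_3$, with $\eps=0.002$. It gives a regular Bohr set $U_4$ whose rank and radius satisfy the bounds in the lemma. For every $h\in U_4$, at least a proportion $0.994$ of the pairs in $A_1\times A_2$ have $x_1-x_2+h\in\calL$. Hence
\[
\E_{x_1\in A_1,\,x_2\in A_2}\,\sigma(x_1-x_2+h)\ge1.02\,\theta\qquad(h\in U_4).
\]
Let $U^*$ be a regular dilate of $U_4$ by a factor in $[1/4,1/2]$. Averaging $h$ against $\pi_{U^*}*\pi_{U^*}$ shows that $\sigma*\pi_{U^*}*\pi_{U^*}$ is at least $1.02\,\theta$ at some point. This function is positive definite, so its value $\theta(U^*)$ at $0$ is also at least $1.02\,\theta$.
\end{proof}

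To prove the proposition, start with a regular Bohr set $U$ of rank $1$ and radius at least $1/2$. Let $U^\flat$ be a regular dilate of $U$ by a factor in $[\eta^2/2,\eta^2]$. For $1\le j\le e^\ell$, the set $j\cdot U^\flat$ is a regular Bohr set contained in $U(\eta)$. If Lemma \ref{lem:increment} applies with $U'=j\cdot U^\flat$ for some such $j$, replace $U$ by $U^*$ and repeat.

Since $e^{-2\ell}\le\theta(U)\le1$, the process stops after $O(\ell)$ steps. The ranks stay below $\ell^{14}$, and the final set $U^\flat$ has at least $M\exp(-\ell^{O(1)})$ elements. For each $j\le e^\ell$, fewer than $e^{-2\ell}|U^\flat|$ elements $r\in U^\flat$ have $\sigma(jr)<\theta(U)/2$. So at least half of the $r\in U^\flat$ satisfy $\sigma(jr)\ge\mu(E)^2/2$ for all $j\le e^\ell$. If $C$ is large, there are at least $\sqrt M$ such elements. \qed

\end{document}
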